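# Exact Data Summarization Faster than the Mixing Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Vu showed that any frequency statistic $\sum_i g(f_i)$ can be computed exactly in $\tau\cdot 2^{O(\sqrt{\log n})}$ CONGEST rounds, where $\tau$ is the mixing time of the network. We replace $\tau$ by the routing number $R$, which is $\tilde O(\tau)$ and can be polynomially smaller. We also show that the subpolynomial overhead can be made additive. Our algorithm knows nothing about the topology and takes
$$\min\Big\{\tilde O\big(R+n^{1/\log\log n}\big),\; R\cdot 2^{O(\sqrt{\log n})}\Big\}$$
rounds. On every graph, $\tilde\Omega(R)$ rounds are necessary even if the topology is known. The main new tool is an algorithm for length-constrained flow whose round complexity is nearly linear in the length bound.

## 1. Introduction

### Setting

The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes, $m$ edges, diameter $D$, conductance $\Phi$ and lazy-walk mixing time $\tau$. In each CONGEST round, $O(\log n)$ bits may cross each edge. A node initially knows only its identifier, its incident edges and its input. Local computation is free.

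We write $\log$ for $\log_2$, and $\tilde O,\tilde\Omega$ hide powers of $\log n$. "W.h.p." means with probability $1-n^{-c}$ for any desired constant $c$. We use the standard bounds $D=O(\Phi^{-1}\log n)$ and $\Omega(\Phi^{-1})\le\tau\le O(\Phi^{-2}\log n)$.

Node $v$ hosts $w(v)\ge 0$ *slots*, with $k=\sum_v w(v)$ and $2\le k\le n^{O(1)}$. Each slot holds NULL or a value in $[N]$, where $N\le n^{O(1)}$. Let $f_i$ be the number of slots holding $i$. In the *summarization problem*, every node must output $\sum_{i=1}^N g(f_i)$. The function $g$ is known, and its values are fixed-point numbers of polylogarithmic length. Su and Vu's setting is $w\equiv1$, so $k=n$.

The *dilation* of a family of walks is its maximum length. Its *congestion* is the maximum number of traversals of an edge. The **routing number** $R=R(G,w)$ is the least integer $r\ge D$ such that every permutation of the slots can be realized by walks of congestion and dilation at most $r$. Clearly $R\le\max(D,k)$.

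### Previous results

* Su and Vu [SV19, Theorem 1.1] solve summarization in $\tau\cdot2^{O(\sqrt{\log n})}$ rounds. They use the routing algorithm of Ghaffari, Kuhn and Su [GKS17], as improved by Ghaffari and Li [GL18]. This is still the best bound for static expander routing listed in [HP26].
* Deterministic expander routing takes $\mathrm{poly}(1/\Phi)\cdot2^{O(\sqrt{\log n\log\log n})}$ rounds [CHS24].
* Haeupler, Räcke and Ghaffari [HRG22] route on arbitrary unknown networks in time polynomial in the optimum, which here gives $R^{O(1)}n^{o(1)}$. They use the length-constrained flows of Haeupler, Hershkowitz and Saranurak [HHS23], whose stated cost for length $h$ and constant accuracy is $\tilde O(h^{17})$ rounds.
* When the topology is *known in advance*, Chattopadhyay, Langberg, Li and Rudra [CLLR17] characterize the complexity of element distinctness by a multicommodity flow parameter analogous to $R$.

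### New results

Define
$$
Q(r,k)=\min_{B\ge \max(r,2)} B\cdot 2^{\log k/\log B}=
\begin{cases}4^{\sqrt{\log k}} & \text{if } r\le 2^{\sqrt{\log k}},\\[2pt]
r\cdot 2^{\log k/\log r}&\text{otherwise.}\end{cases}
$$
The function $Q$ is nondecreasing in $r$, and $Q(cr,k)\le c\,Q(r,k)$ for $c\ge1$.

**Theorem 1 (main result).** For every $G$ and $w$, summarization can be solved exactly, w.h.p., in $\tilde O(Q(R,k))$ rounds, without knowledge of $G$ or $R$. This bound is at most
$$\tilde O\big(R+n^{1/\log\log n}\big)\qquad\text{and at most}\qquad R\cdot2^{O(\sqrt{\log n})}.$$
If $w(v)\le\deg(v)$ for all $v$, and in particular if $w\equiv1$, then $R=\tilde O(1/\Phi)=\tilde O(\tau)$.

The same bound holds for sorting and for permutation routing between numbered slots. On sufficiently dense graphs we obtain $\tilde O(1/\Phi)$ with no additive term.

**Theorem 2.** If $w\equiv1$ and $m\ge2n$, summarization can be solved exactly, w.h.p., in $\tilde O\big(\Phi^{-1}\,2^{\log n/\lfloor\log(m/n)\rfloor}\big)$ rounds. This is $\tilde O(1/\Phi)$ when $m\ge n^{1+\Omega(1/\log\log n)}$.

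The next theorem shows that $R$ is the right parameter. It is a variant of the lower bound of [CLLR17], and we prove it for completeness.

**Theorem 3.** Suppose $N\ge2k$ and $g(0)-2g(1)+g(2)\ne0$, as holds for the frequency moments $F_0,F_2,F_3,\dots$. For every $G$ and $w$, a summarization algorithm in which each node is correct with probability at least $2/3$ needs $\tilde\Omega(R)$ rounds. This holds even if the algorithm is designed for $(G,w)$.

Thus Theorem 1 is optimal up to polylogarithmic factors on *every individual graph* with $R\ge n^{\Omega(1/\log\log n)}$. It is optimal up to $2^{O(\sqrt{\log n})}$ on all graphs. To our knowledge, neither guarantee was known for unknown topologies.

| Network, with $w\equiv1$ | Bound of [SV19] | This paper |
|---|---|---|
| Any graph with $\tau=n^{\Omega(1)}$ | $\tau\cdot 2^{O(\sqrt{\log n})}$ | $\tilde O(1/\Phi)$ |
| Expander with $n^{1+\Omega(1)}$ edges | $2^{O(\sqrt{\log n})}$ | $\mathrm{polylog}\,n$ |
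| Three-dimensional torus | $n^{2/3+o(1)}$ | $\tilde O(n^{1/3})$ |
| Ring of $n^{1/3}$ equal cliques | at least $\Omega(n)$ | $\tilde O(n^{1/3})$ |

The last graph is the Cartesian product of a cycle and a clique. It has $\Phi=O(1/n)$. Moving each packet along its own copy of the cycle and then across one clique edge shows $R=O(n^{1/3})$.

We also improve Su and Vu's second main result: a gossip round can be emulated in $\tilde O(R)$ rounds instead of $\tilde O(\tau)$ (Corollary 8).

**What remains open.** On sparse graphs with polylogarithmic mixing time, our bound is $\tilde O(4^{\sqrt{\log n}})$, which has the same form as the earlier bound. We do not achieve polylogarithmic time there.

### Method

The proof has three steps.

1. We match any two equal-sized sets of slots by short paths in $\tilde O(R)$ rounds. We use Sherman's area-convex regularizer [She17]; see [JST19, AJJST22] for its use in transport and matching, and [CR26] for related local matching algorithms. Our iteration needs no global normalization, which would cost $D$ rounds per step.
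2. The cut-matching game [KRV09] turns these matchings into a random walk that mixes in $\tilde O(R)$ steps. The game was used for a similar purpose, with known topology, in [CLLR17].
3. We run a version of the hierarchy of [GKS17, GL18] on *blocks* of $B\ge R$ slots. A block can be gathered at one node in $\tilde O(B)$ rounds and can launch $B$ walks at once. This gives branching factor $B$ at additive cost $B$, rather than multiplicative cost $B$.

## 2. Preliminaries

In $O(D)$ rounds we build a BFS tree, learn $n,m,k$ and the tree depth, and number the slots in depth-first order. The slots of each node, and of each subtree, form an interval. Global counts and tests take $O(D)$ rounds.

We use two forms of the Chernoff bound.

* A sum of independent variables in $[0,L]$ with total mean at most $\mu$ is $O(\mu+L\log n)$ w.h.p.
* For $0<\theta\le1$ and a large enough constant $C$, a Poisson variable of mean $\mu\ge C\theta^{-2}\log n$ lies in $(1\pm\theta/2)\mu$ w.h.p.

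**Scheduling** [LMR94]. Suppose polynomially many packets of polylogarithmic size follow walks of congestion at most $C$ and dilation at most $L$, where these bounds are known. Then they can be delivered in $\tilde O(C+L)$ rounds w.h.p. To see this, delay each packet by an independent uniform number of phases in $[C]$, and then move it one edge per phase. W.h.p. each edge is used $O(\log n)$ times per phase. The walks may be chosen en route, provided they are independent of the delays.

Nodes record the name, step number and edges of each passing packet. We call a recorded walk a *route*. Routes can be reused in either direction. Two routes with a common endpoint can be concatenated by sending a packet along each.

**Linkedness.** Let $S,T$ be disjoint sets of slots. An *$r$-flow* assigns nonnegative weights to triples $(a,b,P)$, where $a\in S$, $b\in T$, and $P$ is a path of at most $r$ edges between their hosts. Each slot may carry total weight at most 1, and each edge at most $r$. The value of the flow is its total weight.

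We call $(G,w)$ **$r$-linked** if all disjoint $S,T$ with $|S|=|T|=s$ admit an $r$-flow of value at least $s/8$. This property persists when $r$ increases.

**Lemma 4.** $(G,w)$ is $R$-linked. It remains $R$-linked if some slots are each given one twin at the same node.

*Proof.* Without twins, a permutation mapping $S$ onto $T$ gives an $R$-flow of value $s$. With twins, first use empty paths to join all twin pairs having one member in each of $S,T$. Suppose $s'$ slots remain on each side. Choose $\lceil s'/2\rceil$ on each side with distinct originals, and apply the first case to the originals. The total value is at least $s/2$. ∎

## 3. Length-constrained flow in nearly linear round complexity

Consider a set of arcs, each with a head, a tail, or both in $V$. An arc with two endpoints lies along an edge of $G$. Every node is incident to some arc. Arc $e$ has a capacity $u_e\ge1$ and a cost $c_e$, known to its endpoints. An integer $U$ with $\sum_eu_e\le U\le n^{O(1)}$ is known to all nodes.

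Let $\mathcal X=\prod_e[0,u_e]$. Let $M$ be the incidence matrix, so that $(Mx)_v$ is inflow minus outflow at $v$.

**Lemma 5.** For any positive integer $I\le n^{O(1)}$, a deterministic $O(I\log n)$-round algorithm computes $\bar x\in\mathcal X$, with $\bar x_e>0$ known to the endpoints of $e$, such that every $x^*\in\mathcal X$ with $Mx^*=0$ satisfies
$$
c^\top\bar x+\|M\bar x\|_1\le c^\top x^*+\frac{32\ln(4U)\,\|x^*\|_1+2}{I}.
$$

*Proof.* Put $\mathcal Y=[-1,1]^V$, $\delta=1/(16U)$ and $d_v(x)=\sum_{e\ni v}x_e$. On $\mathcal X\times\mathcal Y$ define
$$
\rho(x,y)=\frac12\sum_v d_v(x)y_v^2+16\sum_e x_e\Big(\ln\frac{x_e}{\delta}-1\Big).
$$
For $x>0$ and $|y|\le1$, the function $\frac12xy^2+8x\ln x$ has a Hessian with positive diagonal and determinant $8-y^2>0$. Each arc has at most two endpoints, so $\rho$ is convex. Also $x(\ln(x/\delta)-1)\ge-\delta$, and there are at most $U$ arcs. Hence
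$$
-1\le\rho(x,y)\le32\ln(4U)\,\|x\|_1. \tag{1}
$$

**The iteration.** We compute points $z^t=(x^t,y^t)$ for $t=1,\dots,I$. At step $t$, let
$$P=\sum_{j<t}(c+M^\top y^j),\qquad Z=\sum_{j<t}Mx^j,$$
and define the maps
$$
X(y)_e=\min\Big\{u_e,\ \delta\exp\Big(-\tfrac1{16}\big[P_e+c_e+(M^\top y)_e+\tfrac12\textstyle\sum_{v\in e}y_v^2\big]\Big)\Big\},
$$
$$
Y(x)_v=\operatorname{clip}_{[-1,1]}\varphi_v(x),\qquad \varphi_v(x)=\frac{Z_v+(Mx)_v}{d_v(x)}.
$$

We claim that $Y\circ X$ is a $\frac12$-contraction of $\mathcal Y$ in the maximum norm. The square bracket is 4-Lipschitz in $y$, so $y\mapsto\ln X(y)$ is $\frac14$-Lipschitz. For $e\ni v$,
$$\frac{\partial\varphi_v}{\partial\ln x_e}=(M_{ve}-\varphi_v)\frac{x_e}{d_v(x)}.$$
Where $|\varphi_v|\le1$, the absolute values of these derivatives sum to at most 2. Where $|\varphi_v|>1$, the clipped function is locally constant. Integrating along a segment shows that $Y$ is 2-Lipschitz in $\ln x$. This proves the claim.

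Let $\eta=1/(40UI^2)$. Starting from $y=0$, apply $Y\circ X$ a total of $\lceil\log(2/\eta)\rceil$ times. After each application, round every coordinate to $\eta\mathbb Z\cap[-1,1]$ with error at most $\eta$. Call the result $y^t$, and set $x^t=X(y^t)$.

The point $y^t$ is within $3\eta$ of the fixed point. Therefore $\hat y=Y(x^t)$ satisfies
$$\|\hat y-y^t\|_\infty\le5\eta. \tag{2}$$
The output is $\bar x=\frac1I\sum_tx^t$.

Only the rounded values $y_v$ are transmitted, and they have $O(\log n)$ bits. Each arc variable is an explicit expression in the values sent by its endpoints, so both endpoints can evaluate it to any precision. One application of $Y\circ X$ thus takes $O(1)$ rounds.

**Analysis.** Define
$$\ell_t(x,y)=(c+M^\top y^t)^\top x-y^\top Mx^t,\qquad \Psi_t=\rho+\sum_{j\le t}\ell_j.$$
We show that $z^t$ nearly minimizes the convex function $\Psi_t$. Fix $z=(x,y)\in\mathcal X\times\mathcal Y$.

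By the definition of $X$, the derivative $\partial\Psi_t/\partial x_e$ at $z^t$ is zero if $x_e^t<u_e$, and nonpositive otherwise. So the $x$-coordinates contribute at most zero to $\langle\nabla\Psi_t(z^t),z^t-z\rangle$.

Write $d_v=d_v(x^t)$ and $Z'=Z+Mx^t$. The coordinate $y_v$ contributes
$$
\begin{aligned}
(d_vy_v^t-Z'_v)(y_v^t-y_v)={}&(d_v\hat y_v-Z'_v)(\hat y_v-y_v)\\
&+(d_v\hat y_v-Z'_v)(y^t_v-\hat y_v)+d_v(y_v^t-\hat y_v)(y_v^t-y_v).
\end{aligned}
$$
The first term on the right is nonpositive, because $\hat y_v=\operatorname{clip}(Z'_v/d_v)$. By (2), the other two sum to at most $5\eta(3d_v+|Z'_v|)$. We have $\sum_vd_v\le2U$ and $\|Z'\|_1\le2UI$. Convexity now gives
$$\Psi_t(z^t)-\Psi_t(z)\le40\eta UI=1/I.$$

We finish with the "be the leader" argument [KV05]. Since $\ell_t(z^t)=c^\top x^t$,
$$\min\Psi_t\ \ge\ \Psi_t(z^t)-1/I\ \ge\ \min\Psi_{t-1}+c^\top x^t-1/I.$$
Summing over $t$ and using (1) gives $\min\Psi_I\ge I\,c^\top\bar x-2$. On the other hand, for $y=\operatorname{sign}(M\bar x)$,
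$$\Psi_I(x^*,y)=\rho(x^*,y)+I\,c^\top x^*-I\|M\bar x\|_1.$$
Comparing the two and applying (1) proves the lemma. ∎

**Lemma 6 (matching).** Given $r\le n^{O(1)}$ and disjoint slot sets $S,T$ of equal size, an $\tilde O(r)$-round algorithm w.h.p. finds a matching between them, realized by routes of dilation at most $2r$ and congestion $O(r\log^2n)$. If $(G,w)$ is $r$-linked, the matching is perfect w.h.p.

*Proof.* We describe one trial, with $s\ge1$ unmatched slots on each side. The nodes need not know $s$. Create the following arcs:

* both orientations of every edge, with capacity $r$ and cost $1/(2r)$;
* a source arc into the host of each unmatched slot of $S$, with capacity 1 and cost $-1$;
* a sink arc out of the host of each unmatched slot of $T$, with capacity 1 and cost 0.

If $(G,w)$ is $r$-linked, an $r$-flow of value exactly $s/8$ gives $x^*\in\mathcal X$ with $Mx^*=0$, $c^\top x^*\le-s/16$ and $\|x^*\|_1\le(r+2)s/8$. Lemma 5, with $U=2mr+k$ and a suitable $I=\Theta(r\log n)$, then gives
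$$c^\top\bar x+\|M\bar x\|_1\le-s/32. \tag{3}$$

Let $\mathrm{in}_v$ and $\mathrm{out}_v$ be the inflow and outflow of $\bar x$ at $v$. Each source arc $e$ independently launches a walk with probability $\bar x_e$. At node $v$, a walk takes the outgoing arc $e$ with probability $\bar x_e/\max(\mathrm{in}_v,\mathrm{out}_v)$, and dies with the remaining probability. It ends if it takes a sink arc.

The expected total number of uses of any arc $e$ is at most $\bar x_e$. Indeed, this holds when only the first arc of each walk is counted. If it holds for the first $j$ arcs, these produce at most $\mathrm{in}_v$ expected arrivals at $v$. It therefore holds for the first $j+1$ arcs.

It follows that the walks are almost surely finite, and that the expected number of deaths at $v$ is at most $(\mathrm{in}_v-\mathrm{out}_v)_+$. By Markov's inequality, the expected number of walks using more than $2r$ edges is at most $\sum_{\text{edge arcs}}\bar x_e/(2r)$. By (3), the expected number reaching a sink within $2r$ edges is therefore at least
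$$\sum_{\text{source arcs}}\bar x_e-\|M\bar x\|_1-\frac1{2r}\sum_{\text{edge arcs}}\bar x_e\ \ge\ \frac s{32}.$$

Run the walks, truncated at $2r$ edges. Each sink that is reached accepts one walk and notifies its source. A sink with $\mu\le1$ expected arrivals is reached with probability at least $1-e^{-\mu}\ge\mu/2$, since the walks are independent. So a trial matches at least $s/64$ pairs in expectation, and $O(\log n)$ trials match all slots w.h.p.

Whether or not $(G,w)$ is $r$-linked, an edge has expected load at most $2r$ in a trial, and each walk contributes at most $2r$. Each trial thus has congestion $O(r\log n)$ w.h.p. and can be scheduled in $\tilde O(r)$ rounds. ∎

## 4. A fast-mixing walk

Fix $\varepsilon=n^{-c}$, where the constant $c$ is as large as needed. A **$\Lambda$-sampler** gives every slot $a$ a random walk $W_a$ that starts at its host and that packets can follow locally. It must have three properties.

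1. $W_a$ has length at most $\Lambda$.
2. $W_a$ ends at a slot, and each slot has probability $(1\pm\varepsilon)/k$.
3. If one walk starts from every slot, each edge has expected load at most $\Lambda$.

**Lemma 7.** Suppose $(G,w)$ is $r_0$-linked, where $D\le r_0\le n^{O(1)}$. Without knowing $r_0$, the nodes can w.h.p. find, in $\tilde O(r_0)$ rounds, a number $r\le2r_0$ and a $\Lambda$-sampler with $D\le\Lambda=O(r\log^4n)$.

*Proof.* Try successive powers of two $r$, starting with the first one that is at least the depth of the BFS tree. For each $r$, play $J=\Theta(\log^2n)$ rounds of the following cut-matching game [KRV09].

Let $K_j$ be the matrix that averages the two coordinates of each pair in the $j$-th matching. Put $\Pi_j=K_j\cdots K_1$, with $\Pi_0$ the identity. In round $j+1$:

1. The slots draw independent uniform signs $\sigma$ and compute $\Pi_j\sigma$ along the existing routes. The entries are dyadic numbers with $O(J)$ bits.
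2. Binary search over the BFS tree identifies the lowest $\lfloor k/2\rfloor$ and highest $\lfloor k/2\rfloor$ entries. Ties are broken by slot number.
3. Lemma 6 is applied to these two sets. If the matching is not perfect, this value of $r$ is abandoned.

A game takes $\tilde O(r)$ rounds. W.h.p. some game with $r\le2r_0$ is completed. We must show that a completed game mixes, even if $r<r_0$.

Let $p_a$ be row $a$ of $\Pi_j-\mathbf 1\mathbf 1^\top/k$, and let $\psi_j=\sum_a\|p_a\|^2$. Define the potential to be zero once the game is abandoned. Condition on the first $j$ rounds and put $z_a=\langle p_a,\sigma\rangle$. These numbers differ from the entries of $\Pi_j\sigma$ by a common constant. They satisfy
$$\sum_az_a=0,\qquad \mathbb E\sum_az_a^2=\psi_j,\qquad\sum_az_a^2\le k\psi_j.$$

Let $\kappa=2\ln(2k^3)$. Let $\mathcal E$ be the event that $(z_a-z_b)^2\le\kappa\|p_a-p_b\|^2$ for all $a,b$. By Hoeffding's inequality, $\mathcal E$ fails with probability at most $1/(2k)$. Hence $\mathbb E[\mathbf 1_{\mathcal E}\sum_az_a^2]\ge\psi_j/2$.

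Let $\mu$ be a median of $z$. If $k$ is odd, the omitted slot has value $\mu$. On $\mathcal E$, every perfect matching between the two sets lowers the potential by
$$
\frac12\sum_{ab}\|p_a-p_b\|^2\ge\frac1{2\kappa}\sum_{ab}(z_a-z_b)^2\ge\frac1{2\kappa}\sum_a(z_a-\mu)^2\ge\frac1{2\kappa}\sum_az_a^2,
$$
where $ab$ ranges over matched pairs. Abandoning the game lowers it at least as much, and it never increases. Thus $\mathbb E\psi_{j+1}\le(1-\frac1{4\kappa})\mathbb E\psi_j$. Since $\psi_0=k-1$, w.h.p. each game is either abandoned or ends with $\psi_J\le(\varepsilon/k)^2$.

Define $W_a$ as follows. For $j=1,\dots,J$, with probability $1/2$ it follows the route to the current slot's partner in matching $j$, if there is one. Its final distribution is column $a$ of $\Pi_J$, which gives property 2. Its length is at most $2rJ$.

All $K_j$ are doubly stochastic. So when one walk starts from each slot, each route is used once in expectation. The expected load of an edge is therefore $O(Jr\log^2n)$. ∎

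**Corollary 8.**

(a) If $(G,w)$ is $r_0$-linked and $D\le r_0\le n^{O(1)}$, then $R=\tilde O(r_0)$.

(b) For $w\equiv1$ and $\lambda=1/\mathrm{poly}(n)$, a round of the $\mathsf{GOSSIP}(\lambda)$ model of [SV19] can be emulated w.h.p. in $\tilde O(R)$ rounds. That is, every node exchanges a message with an independently chosen node, each target having probability $(1\pm\lambda)/n$.

*Proof.* (a) Fix a permutation $\pi$. Independently for each $a$, couple copies of $W_a$ and $W_{\pi(a)}$ so that they end at the same slot with probability at least $1-\varepsilon$. W.h.p. all couplings succeed and the total congestion is $O(\Lambda\log n)$. Joining each pair of walks realizes $\pi$.

(b) Build the sampler using Lemmas 4 and 7. Every node launches an independent walk, and replies retrace the walks. The congestion is $O(\Lambda\log n)$ w.h.p. ∎

## 5. Routing on blocks

Suppose $k$ and $B$ are powers of two with $2\le B\le k$. Divide the slots into $H=k/B$ blocks of $B$ consecutive slots. Each block has a *hub*, simulated by the host of its first slot. Join every slot to its hub along the BFS tree.

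These paths have length at most $2D$. Let $\Gamma$ be a known bound on their congestion. A tree edge is used only by blocks that have slots both inside and outside the subtree below it. The slots of that subtree form an interval, so there are at most two such blocks. We may therefore take
$$\Gamma=2B\ \text{ in general},\qquad \Gamma=0\ \text{ if $B$ divides every $w(v)$.} \tag{4}$$

**Lemma 9.** Suppose a $\Lambda$-sampler with $\Lambda\ge D$ is available. Let each slot be the source of at most one packet and the destination of at most one, with packets addressed by slot number. Then all packets can be delivered w.h.p. in $\tilde O\big((\Lambda+\Gamma)\,2^{\log k/\log B}\big)$ rounds.

*Proof.* If $H=1$, route through the only hub. Otherwise, cut the $\log H$ bits of a hub number into
$$h=\lceil\log H/\log B\rceil\le\log k/\log B$$
digits of at most $\log B$ bits each. A *level-$i$ group* is a class of hubs that agree on their first $i$ digits. Let $H_i$ be its size. Then $H_0=H$, $H_h=1$, and $\beta_i:=H_i/H_{i+1}\le B$.

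For a large constant $C$, set
$$\theta=\frac1{8h},\qquad d_h=CB\theta^{-2}\log n,\qquad d_i=\frac{2d_{i+1}}{1-\theta}.$$
Then $d_0=\tilde O(2^hB)$ and $d_i/\beta_i\ge C\theta^{-2}\log n$.

For each $i<h$ we build *level-$i$ links*. These are directed routes between hubs, whose two ends know each other. Up to an inverse-polynomial error in total variation, they have the following distribution.

> $(*_i)$ For every ordered pair $(u,v)$ of hubs in the same level-$i$ group, including $u=v$, the number of links from $u$ to $v$ is Poisson with mean $d_i/H_i$. These numbers are independent.

We do not need independence between levels.

**Level 0.** Each slot launches a Poisson number, with mean $d_0/B$, of independent sampler walks. Extend each walk at both ends by the tree paths to the hubs. Exactly uniform endpoints would give $(*_0)$. The actual distribution differs by at most $\varepsilon Hd_0$ in total variation, which is negligible by the choice of $\varepsilon$.

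W.h.p. each slot launches and receives $O(d_0/B)$ walks. The links therefore have dilation $O(\Lambda)$ and, by the Chernoff bound, congestion
$$O\big((d_0/B)(\Lambda+\Gamma)\big)=\tilde O\big(2^h(\Lambda+\Gamma)\big).$$

**From level $i$ to level $i+1$.** As in [GL18], we pair links at a common endpoint. Each hub $v$ independently marks each incoming link as a *request* with probability $(1-\theta)/2$, and as an *answer* otherwise.

Let $X$ be a level-$(i+1)$ group inside the level-$i$ group of $v$. The numbers of requests and answers from $X$ to $v$ are Poisson, with means $(1-\theta)d_i/(2\beta_i)$ and $(1+\theta)d_i/(2\beta_i)$. W.h.p. there are at least as many answers as requests. Hub $v$ assigns answers to requests by a uniformly random injection. A request $u\to v$, followed by the reverse of its answer $u'\to v$, becomes a level-$(i+1)$ link $u\to u'$.

To verify $(*_{i+1})$, note that under $(*_i)$ the requests and answers are independent Poisson families. Condition on all requests, and on the number of answers for each pair $(v,X)$. Listed in random order, the answers for $(v,X)$ have independent uniform tails in $X$, and these lists are independent over all $(v,X)$.

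Thus every request with tail $u$ receives an independent uniform head in the level-$(i+1)$ group of $u$. In the unlikely event of a shortage, supply fresh uniform heads for the purpose of analysis. The number of requests with tail $u$ is Poisson with mean $(1-\theta)d_i/2=d_{i+1}$, independently over $u$. Poisson splitting gives $(*_{i+1})$.

Each link is used in at most one link of the next level. So congestion does not increase, and dilation at most doubles. Every level therefore has congestion and dilation $\tilde O(2^h(\Lambda+\Gamma))$, and is built in that many rounds.

**Delivery.** By $(*_i)$, w.h.p. the following hold for every $i<h$ and every hub:

* It has at least $(1-\theta)d_i/\beta_i$ level-$i$ links into each level-$(i+1)$ group inside its level-$i$ group.
* It has at most $(1+\theta)d_i$ incoming level-$i$ links.

Fix links with these properties. As in Valiant–Brebner routing [VB81], each packet first moves to a random place: it follows a fresh sampler walk and goes to the hub of the slot reached. Then, for $i=0,\dots,h-1$, it takes a uniformly random level-$i$ link from its current hub into the level-$(i+1)$ group of its destination. Finally it follows the tree path to its destination slot. Different packets make independent choices.

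Put $\gamma_i=2\big(\frac{1+\theta}{1-\theta}\big)^i$, which is $O(1)$ for $i\le h$. We claim that before step $i$, a packet is at any given hub with probability at most $\gamma_i/H_i$. This holds for $i=0$. If it holds for $i$, the packet uses any given level-$i$ link with probability at most
$$\frac{\gamma_i}{H_i}\cdot\frac{\beta_i}{(1-\theta)d_i}=\frac{\gamma_i}{(1-\theta)d_iH_{i+1}}. \tag{5}$$
Summing over the incoming links of a hub proves the claim for $i+1$.

A level-$i$ link can be used only by packets destined for the level-$(i+1)$ group of its head. There are at most $BH_{i+1}$ of these. By (5), its expected load is $O(B/d_i)=O(1)$, so its load is $O(\log n)$ w.h.p.

The initial and final parts of the packets' walks have congestion $\tilde O(\Lambda+\Gamma)$. Summing over the $h=O(\log n)$ levels, the complete walks have congestion and dilation $\tilde O(2^h(\Lambda+\Gamma))$. Scheduling them finishes the proof. ∎

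## 6. Proofs of the upper bounds

We first describe the obstruction to linkedness. It will also be used for the lower bound.

**Lemma 10.** If $(G,w)$ is not $r$-linked, there are disjoint slot sets $S',T'$ of equal size $q\ge1$ and numbers $\lambda_e\ge0$ such that:

* $\sum_e\lambda_e<q/4$;
* under the edge lengths $1+\lambda_e$, the distance between the hosts of $S'$ and those of $T'$ exceeds $r/2$.

*Proof.* Take $S,T$ of size $s$ that violate linkedness. LP duality gives $\alpha_a,\lambda_e\ge0$ with $\sum_a\alpha_a+\sum_e\lambda_e<s/8$ and
$$\alpha_a+\alpha_b+\frac1r\sum_{e\in P}\lambda_e\ge1$$
for every admissible triple $(a,b,P)$. Fewer than $s/2$ slots have $\alpha_a\ge1/4$. Choose $q=\lceil s/2\rceil$ slots with $\alpha_a<1/4$ from each of $S$ and $T$.

A path between the chosen sets with at most $r$ edges has $\sum_{e\in P}\lambda_e>r/2$. Any other path between them has more than $r$ edges. ∎

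**Lemma 11.** If $w(v)\le2\deg(v)$ for all $v$, then $(G,w)$ is $r$-linked for every $r>16\Phi^{-1}\ln(4m)$.

*Proof.* We use ball growing, as in [LR99]. Suppose $(G,w)$ is not $r$-linked and apply Lemma 10. View each edge as a segment of length $1+\lambda_e$. The balls of radius $r/4$ around $S'$ and $T'$ are disjoint. So the nodes in one of them, say the first, have volume (sum of degrees) at most $m$.

For $0\le x\le r/4$, let $V_x$ be the set of nodes within distance $x$ of $S'$. Let $F(x)$ be $q$ plus the total length of the edge portions within that distance. Since $q\le2\operatorname{vol}(V_x)$,
$$F(x)\le q+\operatorname{vol}(V_x)+q/4\le4\operatorname{vol}(V_x).$$
The function $F$ is continuous and piecewise linear. Its right derivative is at least
$$|\partial V_x|\ge\Phi\operatorname{vol}(V_x)\ge\Phi F(x)/4.$$
Hence $e^{\Phi r/16}\le F(r/4)/F(0)\le4m$, a contradiction. ∎

### Proof of Theorem 1

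Add twins holding NULL until the number of slots is a power of two $k'<2k$, and renumber the slots. By Lemmas 4 and 7, in $\tilde O(R)$ rounds we obtain $r\le2R$ and an $\tilde O(r)$-sampler.

Let $B$ be the least power of two that is at least $\max(r,2^{\sqrt{\log k}})$. If this exceeds $k'$, take $B=k'$. By Lemma 9 and (4), any partial permutation can be routed in
$$\tilde O\big((r+B)\,2^{\log k'/\log B}\big)=\tilde O(Q(r,k))=\tilde O(Q(R,k))$$
rounds.

We now follow the sorting reduction of [SV19]. Batcher's sorting network [Bat68] has $O(\log^2k)$ layers of disjoint comparisons, and each layer is one routing instance. After sorting, equal values occupy intervals of slots. By comparing with the two adjacent slots, each slot learns whether it starts or ends an interval.

Next compute prefix maxima of the starting positions, using shifts by $1,2,4,\dots$. This takes $\log k'$ further routing instances. The last slot holding value $i$ now knows where its interval starts, and hence knows $f_i$ exactly. Aggregate $\sum_{f_i>0}g(f_i)$ and the number $F_0$ of distinct values on the BFS tree. Add $(N-F_0)g(0)$ and broadcast the result.

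The two simplified bounds follow by substituting $\max(R,n^{1/\log\log n})$ and $\max(R,2^{\sqrt{\log n}})$ for $B$ in the definition of $Q$. Finally, if $w\le\deg$, Lemma 11 and Corollary 8(a) give $R=\tilde O(1/\Phi)$. ∎

Sorting the pairs $(f_i,i)$ and broadcasting the largest $j$ also finds the $j$ most frequent values, in $\tilde O(Q(R,k))+O(j)$ rounds.

### Proof of Theorem 2

Let $B=2^{\lfloor\log(m/n)\rfloor}$. In addition to its input slot, give each node $v$ a total of $B\lfloor\deg(v)/B\rfloor$ *work slots*. There are at least $2m-nB\ge m$ of them. Discard whole blocks of $B$ until their number $k$ is the largest possible power of two. Then $n\le k\le2m<4nB$.

Each node $v$ now has at most $2\deg(v)$ slots, so Lemma 11 applies. Use Lemma 6, doubling $r$ until the matching is perfect, to move the $n$ inputs into distinct work slots. Then build a sampler on the work slots alone. Both steps take $\tilde O(1/\Phi)$ rounds.

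For the work slots, (4) gives $\Gamma=0$. Also $\log k/\log B\le\log n/\log B+3$. So Lemma 9 routes a permutation in $\tilde O(\Phi^{-1}2^{\log n/\log B})$ rounds. Finish as in Theorem 1. ∎

## 7. Proof of the lower bound

We prove Theorem 3 by a moving-cut simulation, in the style of [CLLR17, HWZ20]. We use the following bound of [KS92, Raz92]. There is a constant $\gamma>0$ such that, for every $q\ge1$, deciding whether two subsets of $[q]$ intersect requires $\gamma q$ bits of two-party communication, with shared randomness and error $1/3$.

Suppose an algorithm takes $t$ rounds, with messages encoded in $b=O(\log n)$ bits. We may assume $t\le R$.

**Encoding disjointness.** Take disjoint slot sets $S',T'$ of size $q$. Alice has $X\subseteq[q]$ and Bob has $Y\subseteq[q]$. Fill the slots as follows:

* The $i$-th slot of $S'$ holds $i$ if $i\in X$, and $q+i$ otherwise.
* The $i$-th slot of $T'$ holds $i$ if $i\in Y$, and $2q+i$ otherwise.
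* All other slots hold NULL.

The answer is a known constant plus $(g(0)-2g(1)+g(2))\,|X\cap Y|$.

The case $q=1$ shows that the answer depends on the value in a single slot. Some node is at distance at least $D/2$ from that slot, so $t\ge D/2$.

**Simulation.** Put $L=\lceil b/\gamma\rceil$ and $r=2L(2t+1)$, so $r\ge D$. Suppose $(G,w)$ is not $r$-linked, and take $S',T',\lambda$ from Lemma 10. Let $p(v)$ be the distance from the hosts of $S'$ to $v$ under the lengths $1+\lambda_e/L$. Then $p>2t+1$ on the hosts of $T'$.

For $\theta\in(0,1)$ and $0\le i\le t$, define
$$V_i^A=\{v:p(v)\le2t+\theta-i\},\qquad V_i^B=\{v:p(v)>\theta+i\}.$$
These sets shrink as $i$ grows, and $V_i^A\cup V_i^B=V$. Alice maintains the states of the nodes in $V_i^A$ after round $i$, and Bob those of $V_i^B$. Both can start, since $V_0^A$ hosts no slot of $T'$ and $V_0^B$ hosts no slot of $S'$.

In round $i$, Alice lacks only the messages sent along edges $e=uv$ from $u\notin V_{i-1}^A$ to $v\in V_i^A$. Bob knows these messages and sends them. For such an edge,
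$$2t+\theta-i\in[\,p(v),\,p(u)-1).$$
This interval has length at most $\lambda_e/L$, and it is nonempty for at most one orientation of $e$. For uniform $\theta$, the expected number of messages Alice needs on $e$, over all rounds, is therefore at most $\lambda_e/L$.

Similarly, Bob needs a message from $u$ to $v$ only when $\theta+i\in[\,p(u)+1,\,p(v))$, and the same bound applies.

So for some fixed $\theta$, the players exchange at most $2b\sum_e\lambda_e/L<\gamma q$ bits, on a schedule known in advance. Alice then knows the output of a host of $S'$ and decides disjointness. This is a contradiction.

Hence $(G,w)$ is $r$-linked with $r=O(t\log n)$. Corollary 8(a) gives $R=\tilde O(t)$. ∎
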